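\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Reverse Causality beyond the Quadratic-Normal Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker who mistakes a consequence for an exogenous cause underreacts to information, yet his own influence on the data can protect him from the error. Spiegler (2022) established these effects for a quadratic loss, a normal state and normal noise. I show that the first two assumptions can be dropped and that the third cannot: protection holds for all convex losses and all noise variances if and only if the noise is normal. Under quadratic loss, I extend the closed-form solution to Meixner noise, and show that an arbitrarily small departure from normality can turn a zero welfare loss into an arbitrarily large one. In contrast, when the decision maker merely forecasts, uniqueness, underreaction and protection hold for all log-concave noise.
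\end{abstract}

\section{Introduction}

People who get the direction of causality wrong often act on their mistake, and their actions shape the data from which they learn. This feedback can make the mistake harmless. The present paper asks when it does.

For illustration, consider a firm that observes market conditions $\theta$ and chooses a quantity $a$. Together these determine a price $x$. Rivals respond to the price and the quantity with a supply $y$. The firm, however, thinks that its rivals move autonomously and that the price responds to them. The two accounts correspond to the following directed acyclic graphs (DAGs):
\begin{equation}
\begin{array}{c}
\begin{array}{ccccc}
\theta&\rightarrow&a&&\\
&\searrow&\downarrow&\searrow&\\
&&x&\rightarrow&y
\end{array}\\
\text{True model }G^*
\end{array}
\qquad
\begin{array}{c}
\begin{array}{ccccc}
\theta&\rightarrow&a&&\\
&\searrow&\downarrow&&\\
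&&x&\leftarrow&y
\end{array}\\
\text{Subjective model }G
\end{array}
\tag{Figure 1}
\end{equation}

Spiegler (2022) studied a decision maker (DM) who fits $G$ to data generated by $G^*$. His main result is that with a quadratic loss and normal variables, the DM plays
\begin{equation}
a(\theta)=\frac{\theta}{1+\gamma+\tau(1-\lambda)}\label{old}
\end{equation}
Here $\gamma$ and $\lambda$ measure the direct effects of $a$ on $x$ and $y$, and $\tau$ is the ratio of the noise variances in the equations for $x$ and $y$. A rational DM would play $\theta/(1+\gamma)$. Thus, the error makes behavior rigid, except at $\lambda=1$, where the DM is \textit{protected} from it. Spiegler suggests in his conclusion that such misperceptions would do more harm in non-Gaussian environments, but does not analyze them.

I determine which of the assumptions behind (\ref{old}) matter. With normal noise, the equilibrium is unique and has the slope in (\ref{old}) for any state distribution and any convex loss, subject to integrability (Proposition \ref{normal}). Conversely, normal noise is the only noise that protects the DM for all such losses and all variances (Proposition \ref{converse}). Under quadratic loss, (\ref{old}) is the limit case of a formula that covers the Meixner family. Among noise distributions with non-vanishing characteristic functions, no others give rise to affine equilibria throughout the parameter range (Proposition \ref{meixner}). Finally, protection is not even approximately robust. Arbitrarily close to normal noise, an ``actor'' with $\lambda=1$ can do arbitrarily worse than a ``spectator'' whose action affects nothing (Proposition \ref{large}). Section 4 examines what can be inferred from protection at a single noise distribution, and shows that forecasters fare much better than optimizers.

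The framework is due to Spiegler (2016); Ambuehl et al. (2026) survey the literature. Apart from Spiegler (2022), the closest precedent is Spiegler (2020), who shows that a DAG with unlinked causes of a common effect, such as $G$, can produce systematically biased forecasts when the data are not normal. The failure of protection in this paper has a different source, since it occurs even though the DM's beliefs are exactly correct along the path of rational play. The probabilistic tools are classical, and I credit them where they are used.

\section{The Model}

The DM observes a state $\theta$ and chooses $a\in\mathbb{R}$. As in Spiegler (2022), outcomes are given by
\[
x=\theta-\gamma a+\varepsilon\qquad\qquad y=x-\lambda a+\eta
\]
where $\gamma,\lambda\in[0,1]$. The variables $\theta,\varepsilon,\eta$ are independent, with zero means and finite variances, and $\sigma_\varepsilon^2,\sigma_\eta^2>0$. Denote
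\[
\tau=\frac{\sigma_\varepsilon^2}{\sigma_\eta^2}\qquad\beta=\frac{\tau}{1+\tau}\qquad k=\gamma+\lambda\qquad D=1+\gamma+\tau(1-\lambda)
\]
It is convenient to write $x-a=u+\varepsilon$ and $y=w+s$, where
\[
u=\theta-(1+\gamma)a\qquad w=\theta-ka\qquad s=\varepsilon+\eta
\]
Direct substitution gives
\begin{equation}
u-\beta w=(1-\beta)(\theta-Da)\label{identity}
\end{equation}

I maintain two regularity conditions. First, $\varepsilon$ has a strictly positive, absolutely continuous density $f$, with finite Fisher information $J=\int(f')^2/f$. Then $s$ has a positive density $h$, and Bayes' rule defines a posterior over $\varepsilon$ for every $s$. Its mean $m(s)$ and variance $V(s)>0$ are continuous. Second, $E(\varepsilon^2\mid s)\leq C(1+s^2)$. Throughout, $C$ denotes a constant that may change from line to line.\footnote{The second condition holds if both noise terms have unimodal densities. Shift the modes to zero and take $s\geq0$. On the event $\varepsilon<0$, the posterior reweights $f$ by a function that decreases in $|\varepsilon|$, which lowers the second moment. The event $\eta<0$ is symmetric, and otherwise $0\leq\varepsilon\leq s$. The condition also holds for any $f$ if $\eta$ has a normal density $g$. If $\Pr(|\varepsilon|\leq N)\geq1/2$, then $g(s-z)\leq g(|s|+N)\leq2h(s)$ for $|z|>2|s|+N$. Hence $E(\varepsilon^2\mid s)\leq(2|s|+N)^2+2\sigma_\varepsilon^2$.\label{growth}}

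The DM's loss is $\ell(x-a)$. Unless stated otherwise, $\ell$ is a \textit{convex loss}: it is convex, non-negative, tends to infinity in both directions and grows at most quadratically. A strategy assigns a distribution over $a$ to every $\theta$, such that $E(a^2)<\infty$.\medskip

\noindent\textit{Example 2.1: Newsvendor losses}

\noindent Let $\ell_\alpha(z)=z^+-\alpha z$, where $\alpha\in(0,1)$. The DM pays $1-\alpha$ for each unit by which $a$ falls short of $x$, and $\alpha$ for each unit of excess.\medskip

\noindent\textit{The correct-specification benchmark}

\noindent The objective expected loss is $\Lambda(u)=E\ell(u+\varepsilon)$. Since $f>0$, this function is differentiable and strictly convex, with a unique minimizer $u^*$. A rational DM plays $a^*(\theta)=(\theta-u^*)/(1+\gamma)$. The \textit{welfare loss} of a strategy is $E\Lambda(u)-\Lambda(u^*)$.\medskip

A strategy induces a long-run distribution $p$. Fitting $G$ to it yields the belief
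\[
p_G(x\mid\theta,a)=\int p(y)\,p(x\mid\theta,a,y)\,dy
\]
Whatever the strategy, $(\theta,a,y)$ reveals $s=y-w$ and nothing else about $\varepsilon$. I use the resulting posterior for unplayed actions too. Let a tilde mark an independent draw from $p$, so that $\tilde y=\tilde w+\tilde s$. The DM's subjective expected loss is
\begin{equation}
L(\theta,a)=E\,Q(u,\tilde y-w)\qquad\text{where}\qquad Q(u,s)=E(\ell(u+\varepsilon)\mid s)\label{L}
\end{equation}
A strategy is a \textit{personal equilibrium} (Spiegler (2016)) if for every $\theta$ it is concentrated on minimizers of $L(\theta,\cdot)$, given the distribution of $\tilde y$ that it induces.

When $\lambda=1$, say that the DM is \textit{protected} if $a^*$ is a personal equilibrium. In this case $w=u$, and $a^*$ induces $\tilde y=u^*+\tilde s$. A deviation to $u=u^*-d$ has the subjective loss
\begin{equation}
P(d)=\int h(s-d)\,Q(u^*-d,s)\,ds\label{P}
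\end{equation}
Protection means that $P(d)\geq P(0)=\Lambda(u^*)$ for all $d$.

\section{Analysis}

The first two results identify the assumption that is responsible for protection.

\begin{proposition}\label{normal}
Let $\varepsilon$ and $\eta$ be normal. For every state distribution and every convex loss, there is a unique personal equilibrium. It is
\[
a(\theta)=\frac{\theta}{1+\gamma+\tau(1-\lambda)}+a_0
\]
where $a_0$ minimizes the objective expected loss among strategies with this slope. In particular, the DM is protected when $\lambda=1$.
\end{proposition}

\begin{proof}
The posterior of $\varepsilon$ is $N(\beta s,\beta\sigma_\eta^2)$. The DM therefore believes that $x-a$ is distributed as
\[
u-\beta w+\beta\tilde w+(\beta\tilde s+\psi)
\]
where $\psi\sim N(0,\beta\sigma_\eta^2)$ is independent. The term in parentheses is $N(0,\sigma_\varepsilon^2)$ and independent of $\tilde w$. Hence
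\[
L(\theta,a)=E\Lambda(u-\beta w+\beta\tilde w)
\]
This is a strictly convex and coercive function of $u-\beta w$, and it is the same function in all states. By (\ref{identity}), every best reply has the form $\theta/D+a_0$. Under such a strategy, $u-\beta w=\tilde u-\beta\tilde w$, so the equilibrium condition is $E\Lambda'(\tilde u)=0$. This is also the first-order condition for minimizing the strictly convex, coercive function $a_0\mapsto E\Lambda(\tilde u)$, and so it has exactly one solution. When $\lambda=1$, we have $D=1+\gamma$, and the solution is $a^*$.
\end{proof}

Quadratic loss gives $a_0=0$, which is (\ref{old}). The comparative statics also carry over. The welfare loss is $\min_zE\Lambda(z+b\theta)-\Lambda(u^*)$, where $b=\tau(1-\lambda)/D$. This is a non-negative convex function of $b$ that vanishes at zero. It is therefore weakly increasing in $\tau$ and weakly decreasing in $\lambda$.

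The following converse is the main result. It needs only newsvendor losses.

\begin{proposition}\label{converse}
Let $\lambda=1$.

\noindent(i) Fix $\varepsilon_0$ and $\eta_0$ with unit variances, and let $\varepsilon=\sigma_\varepsilon\varepsilon_0$ and $\eta=\sigma_\eta\eta_0$. Suppose the DM is protected under every newsvendor loss, along some sequence of $(\sigma_\varepsilon,\sigma_\eta)$ with $\tau\to\infty$. Then $\varepsilon_0$ and $\eta_0$ are normal.

\noindent(ii) If $\eta$ is normal and the DM is protected under every newsvendor loss at a single pair of variances, then $\varepsilon$ is normal.
\end{proposition}

\begin{proof}
Define the scores $\rho=-f'/f$ and $R=-h'/h$. Since $h'(s)=Ef'(s-\eta)$, we have $R(s)=E(\rho(\varepsilon)\mid s)$. This is the identity behind the Fisher information inequality of Stam (1959) and Blachman (1965). It implies $ER(s)^2\leq J$. For Lipschitz $\zeta$, integration by parts gives $E[\rho(\varepsilon)\zeta(\varepsilon)]=E\zeta'(\varepsilon)$ and $E[R(s)\zeta(s)]=E\zeta'(s)$.\medskip

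\noindent\textit{Step 1: Protection implies that for some $c\in(0,1]$,}
\begin{equation}
E(R(s)\mid\varepsilon)=c\rho(\varepsilon)\label{score}
\end{equation}
Fix $q$ and take the loss $\ell_\alpha$ with $\alpha=\Pr(\varepsilon>q)$, so that $u^*=-q$. By (\ref{P}),
\begin{align*}
P(d)-P(0)={}&\int[h(s-d)-h(s)]\,Q(u^*,s)\,ds\\
&+\int h(s-d)\,[Q(u^*-d,s)-Q(u^*,s)]\,ds
\end{align*}
The bracket in the second integral is bounded by $|d|$, and $h(\cdot-d)\to h$ in $L^1$ as $d\to0$. That integral is therefore $\Lambda(u^*-d)-\Lambda(u^*)+o(d)=o(d)$. In the first integral, $Q(u^*,s)\leq C(1+|s|)$, while $\int|h'(s)|(1+|s|)ds<\infty$ by the Cauchy-Schwarz inequality. We can thus differentiate it, and protection requires
\[
0=P'(0)=E[R(s)\ell_\alpha(\varepsilon-q)]
\]
Set $c=E[\varepsilon R(s)]$. Since $ER(s)=0$, the last equation reads
\[
E[R(s)(\varepsilon-q)^+]=c\alpha=cE[\rho(\varepsilon)(\varepsilon-q)^+]
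\]
This holds for all $q$. Differentiating twice in $q$ gives (\ref{score}). Consequently $ER^2=E[R\rho]=cJ$, so $c\in(0,1]$.\medskip

\noindent\textit{Step 2: An inequality, and part (ii).}

\noindent From $E[sR]=1$ and $ER^2=E[R\rho]=cJ$, we obtain
\[
E[\eta(R-c\rho)]=E[\eta R]=1-c\qquad\qquad E(R-c\rho)^2=c(1-c)J
\]
By Cauchy-Schwarz, $1-c\leq\sigma_\eta^2cJ$. Hence
\begin{equation}
E(R(s)-\rho(\varepsilon))^2=(1-c)J\leq\sigma_\eta^2J^2\label{gap}
\end{equation}
If $\eta$ is normal, we also have $R(s)=E(\eta\mid s)/\sigma_\eta^2$, so that $1-c=E[\eta R]=\sigma_\eta^2cJ$. Cauchy-Schwarz then holds with equality:
\[
R(\varepsilon+\eta)=c\rho(\varepsilon)+(1-c)\eta/\sigma_\eta^2
\]
Subtracting $(1-c)s/\sigma_\eta^2$ leaves a function of $s$ on the left and a function of $\varepsilon$ on the right. As $(\varepsilon,s)$ has a positive density on $\mathbb{R}^2$, both are constant. Thus $\rho$ is affine, which proves (ii).\medskip

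\noindent\textit{Step 3: In part (i), $\varepsilon_0$ is normal.}

\noindent Newsvendor losses are homogeneous, so we can rescale both noise terms by a common factor. Let $\varepsilon=\varepsilon_0$ and $\eta=\delta\eta_0$, where $\delta\to0$. Because $J<\infty$, $f$ is bounded and uniformly continuous, and $f'\in L^2$. Therefore $h\to f$ uniformly, $h'\to f'$ in $L^2$, and
\[
\delta^{-2}E[\eta f(\cdot-\eta)]=E\Big[\eta_0\,\frac{f(\cdot-\delta\eta_0)-f}{\delta}\Big]\to-f'\quad\text{in }L^2
\]
The last limit follows from dominated convergence, with the bound $\eta_0^2\|f'\|_2$.

Let $\zeta$ be smooth with compact support. Then $R\zeta\to\rho\zeta$ in $L^2$, so $\delta^{-2}E[R(s)\eta\zeta(s)]\to E[\rho(\varepsilon)^2\zeta(\varepsilon)]$. Also, $\delta^{-2}E[\rho(\varepsilon)\eta\zeta(s)]=\delta^{-2}E[\eta\zeta'(s)]\to E\zeta''(\varepsilon)$. Subtracting,
\[
\delta^{-2}E[(R(s)-\rho(\varepsilon))\,\eta\zeta(s)]\to T(\zeta):=\int(\rho^2\zeta-\zeta'')f
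\]
Since $\delta^{-2}E[\eta^2\zeta(s)^2]\to\int\zeta^2f$, Cauchy-Schwarz and (\ref{gap}) give $T(\zeta)^2\leq J^2\int\zeta^2f$. Hence $T(\zeta)=\int\phi\zeta f$ for some function $\phi$ with $\int\phi^2f\leq J^2$. Taking ever wider dilations of a cutoff function that equals one near zero, we get $\int\phi f=\int\rho^2f=J$. These two facts force $\phi\equiv J$. Thus $f''=(\rho^2-J)f$ in the sense of distributions. The right-hand side is integrable, so $f'$ is absolutely continuous and $(\log f)''=-J$.\medskip

\noindent\textit{Step 4: In part (i), $\eta_0$ is normal.}

\noindent Now rescale so that $\eta=\eta_0$ and $\varepsilon\sim N(0,\sigma^2)$, where $\sigma\to\infty$. Let $U(z)=\log h(z)+z^2/(2\sigma^2)$. Up to a constant, $U(z)=\log E\exp[(z\eta-\eta^2/2)/\sigma^2]$, which is convex. Its derivative $z/\sigma^2-R(z)$ grows at most linearly. By (\ref{score}),
\begin{equation}
EU'(z+\eta)=(1-c)z/\sigma^2\quad\text{for all }z\label{U}
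\end{equation}
Choose $N$ with $\Pr(|\eta|\leq N-1)\geq1/2$. Comparing (\ref{U}) at $z+N$ and $z-N$, and using the monotonicity of $U'$, we get $U'(z+1)-U'(z-1)\leq4N/\sigma^2$ for all $z$. Convexity then gives
\[
0\leq EU(z+\eta)-U(z)\leq E[\eta(U'(z+\eta)-U'(z))]\leq\frac{4N}{\sigma^2}E(|\eta|+\eta^2)\leq\frac{8N}{\sigma^2}
\]
By (\ref{U}), $EU(z+\eta)$ equals $(1-c)z^2/(2\sigma^2)$ plus a constant. It follows that the ratio of $h$ to the $N(0,\sigma^2/c)$ density lies between $e^{-8N/\sigma^2}$ and $e^{8N/\sigma^2}$. Since $Ee^{ts}=e^{\sigma^2t^2/2}Ee^{t\eta}$, we obtain
\[
\left|\log Ee^{t\eta}-vt^2/2\right|\leq8N/\sigma^2\quad\text{for all }t
\]
where $v=\sigma^2(1-c)/c$. Sending $t\to\infty$ shows that $v$ does not depend on $\sigma$. Sending $\sigma\to\infty$ then shows that $\eta$ is normal.
\end{proof}

\noindent\textit{Why normality matters}

\noindent When $\lambda=1$ and the DM plays $a^*$, the variable $y$ really is independent of $(\theta,a)$. His belief about the consequences of $a^*$ is then correct, whatever the noise. The difficulty lies in his evaluation of deviations. He thinks that $y$ will not move, so a deviation shifts the value of $s$ at which he evaluates the posterior. With normal noise, this merely translates his belief about $x$. With other noise, it can change the shape of that belief, and he may conclude that deviating reduces risk.\medskip

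\noindent\textit{Closed-form solutions under quadratic loss}

\noindent This effect can be computed explicitly. Say that the noise is \textit{Meixner} if $\varepsilon$ and $\eta$ have the characteristic functions $e^{\beta\kappa}$ and $e^{(1-\beta)\kappa}$, where
\begin{equation}
\kappa(\xi)=-r\log\Big(\cosh\frac{\omega\xi}{r}-i\frac{\mu}{\omega}\sinh\frac{\omega\xi}{r}\Big)-i\mu\xi\label{kappa}
\end{equation}
for some $r,\omega>0$ and $\mu\in\mathbb{R}$. These are the generalized hyperbolic secant distributions, which have smooth positive densities. Their skewness has the sign of $\mu$, and they approach the normal as $r\to\infty$ at a fixed variance.

\begin{proposition}\label{meixner}
Let $\ell(z)=z^2$.

\noindent(i) With Meixner noise and any state distribution, the unique personal equilibrium is
\begin{equation}
a(\theta)=\frac{D+\nu k}{D^2+\nu k^2}\,\theta-\frac{\beta k\mu}{(1+r)(1+\gamma)D}\qquad\text{where }\nu=\frac{\tau}{1+r}\label{new}
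\end{equation}
(ii) Let $\theta$ be non-degenerate normal, and suppose the characteristic function of $s$ has no zeros. Suppose there is an affine equilibrium at $\gamma=\lambda=0$, and also at some $(\gamma,\lambda)\neq(0,0)$ with $\lambda<1$. Then the noise is normal or Meixner. If the latter equilibrium is (\ref{old}), the noise is normal.
\end{proposition}

\begin{proof}
I begin with a computation due to Laha and Lukacs (1960); see also Bo\.zejko and Bryc (2006, Theorem 3.1). Suppose $s$ and $\varepsilon$ have non-vanishing characteristic functions $e^\kappa$ and $e^{\kappa_\varepsilon}$. Then
\[
E[(\varepsilon-\beta s)e^{i\xi s}]=-i(\kappa_\varepsilon'-\beta\kappa')e^\kappa
\]
Thus $m(s)\equiv\beta s$ if and only if $\kappa_\varepsilon=\beta\kappa$. In that case,
\[
E[V(s)e^{i\xi s}]=E[(\varepsilon-\beta s)^2e^{i\xi s}]=-\beta(1-\beta)\kappa''e^\kappa
\]
so $V$ is constant if and only if the noise is normal. Any positive polynomial of degree two can be written as
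\begin{equation}
\frac{\beta(1-\beta)}{1+r}\left[(s+\mu)^2+\omega^2\right]\label{V}
\end{equation}
with $r>-1$ and $\omega>0$. Since $E[(s+\mu)^2e^{i\xi s}]=[(\mu-i\kappa')^2-\kappa'']e^\kappa$, the function $V$ equals (\ref{V}) if and only if $-r\kappa''=(\mu-i\kappa')^2+\omega^2$. At $\xi=0$, this equation forces $r>0$. Its unique solution with $\kappa(0)=\kappa'(0)=0$ is (\ref{kappa}).\medskip

\noindent$(i)$ Let $\bar y=E\tilde y$. By (\ref{identity}), (\ref{L}) and (\ref{V}), up to terms that do not depend on $a$,
\[
\frac{L(\theta,a)}{(1-\beta)^2}=(\theta-Da+\tau\bar y)^2+\nu(\bar y-\theta+ka+\mu)^2
\]
The unique minimizer solves
\[
(D^2+\nu k^2)a=(D+\nu k)\theta+(\tau D-\nu k)\bar y-\nu k\mu
\]
Take expectations, and use $\bar y=-kE(a)$ and $D+\tau k=(1+\tau)(1+\gamma)$. This gives $D(1+\tau)(1+\gamma)E(a)=-\nu k\mu$, and (\ref{new}) follows.\medskip

\noindent$(ii)$ I use Beurling's weighted form of Wiener's Tauberian theorem (see Dales and Hayman (1981)). If a density has a finite variance and a characteristic function without zeros, then any function of at most quadratic growth that integrates to zero against all its translates vanishes almost everywhere. Under an affine strategy, the density of $\tilde y$ qualifies. Moreover, convolution with this density is a degree-preserving bijection on polynomials of degree at most two. Hence, if $Em(\tilde y-w)$ or $EV(\tilde y-w)$ is such a polynomial in $w$, then $m$ or $V$, respectively, is a polynomial of the same degree.

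When $\gamma=\lambda=0$, the best reply is $a=\theta+Em(\tilde y-\theta)$. As it is affine, so is $m$. From $Em(s)=0$ and $E[sm(s)]=\sigma_\varepsilon^2$ we get $m(s)=\beta s$.

At the second parameter pair $k>0$, so we can regard $w$ as the choice variable. Up to a constant, $L=F(\theta,w)+\bar V(w)$, where $\bar V(w)=EV(\tilde y-w)$ and
\[
F(\theta,w)=\left[(1-\beta)Dw-(1-\lambda)\theta+k\beta\bar y\right]^2/k^2
\]
For $w_1\neq w_2$, the difference $F(\theta,w_1)-F(\theta,w_2)$ is affine and non-constant in $\theta$. Therefore, no single $w$ is optimal in all states, and the equilibrium choice of $w$ has an affine inverse $\theta(w)$. By optimality, $\bar V(w_2)-\bar V(w_1)$ lies between the values of this difference at $\theta(w_1)$ and $\theta(w_2)$. Letting $w_2\to w_1$ gives $\bar V'(w)=-F_w(\theta(w),w)$, which is affine.

Thus $V$ is a positive polynomial of degree at most two, and the noise is normal or Meixner. In the Meixner case, the slope in (\ref{new}) exceeds $1/D$, because $0<k<D$.
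\end{proof}

When $\lambda=1$, formula (\ref{new}) has the rational slope but, unless $\mu=0$, the wrong intercept. The welfare loss is $(\beta\mu/(1+r))^2$. Thus, skewness is enough to destroy protection. The next result shows that the damage can be unbounded, even if the noise is symmetric and almost normal.

\begin{proposition}\label{large}
Let $\ell(z)=z^2$, let $\eta$ be normal, and fix $\sigma>0$. There is a sequence of symmetric distributions of $\varepsilon$, converging to $N(0,\sigma^2)$ in total variation and in all moments, along which:

\noindent(i) when $\lambda=1$, personal equilibria exist, and the infimum of their welfare losses tends to infinity;

\noindent(ii) when $\gamma=\lambda=0$, the equilibrium welfare loss stays bounded.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be drawn from $N(M,M^{-2})$ and $N(-M,M^{-2})$ with probability $e^{-M}$ each, and from $N(0,\sigma^2)$ otherwise. The convergence as $M\to\infty$ is immediate. By footnote \ref{growth},
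\begin{equation}
Q(u,s)\leq C(1+u^2+s^2)\quad\text{uniformly in }M\label{uniform}
\end{equation}
In particular, $|m(s)|\leq C(1+|s|)$. When $\gamma=\lambda=0$, we have $u=-Em(\tilde y-\theta)$, which proves (ii).

Let $\lambda=1$, and take $t=-u$ as the choice variable. Then $\tilde y=\tilde s-\tilde t$, the subjective loss is $L(t)=EQ(-t,\tilde y+t)$, and the welfare loss is $E\tilde t^{\,2}$. The posterior of $\varepsilon$ is a mixture of three normal components. The central one has mean $bs$ and variance $b\sigma_\eta^2$, where $b=\sigma^2/(\sigma^2+\sigma_\eta^2)$. The outer ones have means $b_Ms\pm(1-b_M)M$ and variance $b_M\sigma_\eta^2$, where $b_M=O(M^{-2})$.\medskip

\noindent\textit{Existence.} Fix a large $M>1/\sigma$; in this step, constants may depend on $M$. The outer posterior weights decay exponentially in $s^2$, so $|Q(-t,s)-(bs-t)^2|\leq C(1+|t|)$. Up to a term that does not depend on $t$, the loss $L(t)$ is therefore within $C(1+|t|)$ of $(1-b)^2(t-t_1)^2$, where $t_1=-bE\tilde t/(1-b)$.

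Restrict $t$ to $[-K,K]$. The best-reply correspondence on distributions over this interval has non-empty convex values and a closed graph, so it has a fixed point (Glicksberg (1952)). Let $t_0$ be the point of the interval that is closest to $t_1$. Any feasible $t$ with $L(t)\leq L(t_0)$ satisfies
\[
(t-t_0)^2\leq(t-t_1)^2-(t_0-t_1)^2\leq C(1+|t|+|t_0|)
\]
Hence $|t-t_0|\leq C(1+|t_0|)^{1/2}$. Averaging over the fixed point and using $t_0E\tilde t\leq0$, we get $|t_0|\leq C(1+|t_0|)^{1/2}$. So $t_0$ is bounded independently of $K$. For large $K$ we have $t_0=t_1$, and the same bound applies to every real $t$ with $L(t)\leq L(t_0)$. The restriction is then slack, and the fixed point is an equilibrium.\medskip

\noindent\textit{Divergence.} Suppose that $E\tilde t^{\,2}$ stays bounded along a sequence of equilibria with $M\to\infty$. Then $L(0)$ is bounded by (\ref{uniform}), and $\Pr(|\tilde y|\leq C)\geq1/2$. At $s=\tilde y+t$, the three component means differ from $t$ by
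\[
b\tilde y-(1-b)t\qquad\text{and}\qquad b_M\tilde y+(1-b_M)(\pm M-t)
\]
Since an optimal $t$ satisfies $L(t)\leq L(0)$, it lies within a bounded distance of $0$, $M$ or $-M$. Let $\pi$ be the probability that $\tilde t$ is near $M$ or $-M$. Then $\pi M^2$ is bounded, so $\pi\to0$, and some bounded action $t$ is optimal. I compare it with the action $M$.

By (\ref{uniform}), the event $|\tilde s|>\sqrt M$ contributes $o(1)$ to both losses. If $s$ is within $2\sqrt M$ of $0$, $M$ or $-M$, the corresponding component contributes at least $e^{-CM}$ to $h(s)$, and the others at most $e^{-M^2/C}$. That component thus has posterior weight $1-O(e^{-M^2/C})$. Likewise, if $s$ is within $2\sqrt M$ of $2M$, the component at $-M$ has weight $O(e^{-M^2/C})$.

Consider the action $t$. If $\tilde t$ is near zero, then $Q\geq b\sigma_\eta^2-o(1)$. If $\tilde t$ is near $\pm M$, then $s$ is near $\mp M$ and $Q=(1+o(1))M^2$. Therefore,
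\[
L(t)\geq b\sigma_\eta^2+\pi M^2-o(1)
\]
Now consider the action $M$. If $\tilde t$ is near zero, then $s$ is near $M$ and $Q=o(1)$. If $\tilde t$ is near $M$, then $s$ is near zero and $Q=(1+o(1))M^2$. If $\tilde t$ is near $-M$, then $s$ is near $2M$. The two relevant means are then $(2b+o(1))M$ and $M+o(1)$, so $Q\leq(1+o(1))M^2$. Thus $L(M)\leq\pi M^2+o(1)<L(t)$, a contradiction.
\end{proof}

The ranking of actors and spectators in Spiegler (2022) is thus reversed. The actor notices that in certain rare circumstances $x$ is almost perfectly predictable. Because he regards $y$ as exogenous, he believes that an extreme action will reproduce these circumstances. The spectator is not tempted in this way, since his action does not enter his inference.

\section{Two Variations}

The first variation holds the noise distribution fixed and enlarges the class of losses. The second removes the DM's perceived control over risk.

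\subsection{Protection at a Single Noise Distribution}

Proposition \ref{converse}(i) lets $\tau$ vary. One might conjecture that protection at a single $\tau$ already implies normality. To give this conjecture its best chance, say that the DM is \textit{universally protected} if he is protected under every continuous loss, convex or not, that is bounded below and for which $\Lambda$ is finite and has a unique minimizer. The conjecture turns out to be true under restrictions on the densities, and false in general.

\begin{proposition}\label{single}
Let $\lambda=1$.

\noindent(i) Suppose $\varepsilon$ and $\eta$ have log-concave densities and everywhere finite moment generating functions, and $(\log f)''$ is continuous and bounded. If the DM is universally protected, then $\varepsilon$ and $\eta$ are normal.

\noindent(ii) Let $X\sim\mathrm{Gamma}(\alpha_1+\alpha_2)$ and $B\sim\mathrm{Beta}(\alpha_1,\alpha_2)$ be independent. If $\varepsilon=\log X-E\log X$ and $\eta=\log B-E\log B$, then the DM is universally protected.
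\end{proposition}

\begin{proof}
Let $W_d$ be a draw from the posterior of $\varepsilon$ at $\tilde s+d$, so that $P(d)=E\ell(u^*-d+W_d)$.\medskip

\noindent$(i)$ Condition (\ref{score}) holds. Since $h$ is log-concave and $R'=E(\rho'\mid s)-\mathrm{Var}(\rho\mid s)$, we have $0\leq R'\leq C$. As $R$ is non-constant, $1-c=E[\eta R]>0$. Fix $d\neq0$. The density of $W_d$ is
\begin{equation}
f(z)\,E\exp[\log h(z+\eta-d)-\log h(z+\eta)]\label{W}
\end{equation}
The exponent is Lipschitz in $\eta$, uniformly in $z$. By (\ref{score}), its mean is $c\log[f(z-d)/f(z)]$. Hence (\ref{W}) is within constant factors of $f(z)^{1-c}f(z-d)^c$. Because $(\log f)''$ is bounded, it is also within constant factors of $f(z-cd)$. Therefore
\[
H(t)=Ee^{t(W_d-d)}/Ee^{t\varepsilon}
\]
is within constant factors of $e^{-t(1-c)d}$.

Take distinct $t_1,t_2,t_3$, and numbers with $b_1+b_2+b_3=0$. The loss
\[
\ell(z)=\sum_{i,j}b_ib_j\,e^{(t_i+t_j)z}/Ee^{(t_i+t_j)\varepsilon}
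\]
is bounded below and has $\Lambda(u)=(\sum_jb_je^{t_ju})^2$, which is minimized at zero. Adding a vanishingly small multiple of $z^2$ makes this minimizer unique. Protection thus gives $\sum_{i,j}b_ib_jH(t_i+t_j)\geq0$. Let $t_3d\to\infty$. The terms that involve $t_3$ vanish and $b_1,b_2$ are arbitrary, so $H(t_1+t_2)^2\leq H(2t_1)H(2t_2)$. Hence $\log H(t)+t(1-c)d$ is convex and bounded. It vanishes at $t=0$, so it is identically zero. That is, $W_d$ is distributed as $\varepsilon+cd$.

This has two consequences. First, equate (\ref{W}) with $f(z-cd)$ and differentiate twice at $d=0$, to get $E(h''/h\mid\varepsilon)=c^2f''/f$. Since $h''/h=E(f''/f\mid s)$,
\begin{equation}
E(h''/h)^2=c^2E(f''/f)^2\label{second}
\end{equation}
Second, $E\rho(\varepsilon+cd)=E\rho(W_d)=ER(s+d)=cE\rho(\varepsilon+d)$. Iterating this identity and using differentiability at zero, we see that $E\rho(\varepsilon+d)$ and $ER(s+d)$ are linear in $d$. Their third derivatives vanish, so $E[\rho'f''/f]=E[R'h''/h]=0$.

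Now $f''/f=\rho^2-\rho'$, so $E[\rho^2\rho']=E(\rho')^2$. Integration by parts gives $E\rho^4=3E[\rho^2\rho']$. Hence $E(f''/f)^2=2E(\rho')^2$, and similarly $E(h''/h)^2=2E(R')^2$. By (\ref{second}), $E(R')^2=c^2E(\rho')^2$. But differentiating (\ref{score}) gives $E(R'(s)\mid\varepsilon)=c\rho'(\varepsilon)$. Therefore $R'(\varepsilon+\eta)=c\rho'(\varepsilon)$ almost surely. As the support of $\eta$ is an interval, $R'$ and $\rho'$ are constant. So $s$ and $\varepsilon$ are normal, and hence so is $\eta$.\medskip

\noindent$(ii)$ By the classical beta-gamma identity, $XB$ and $X(1-B)$ are independent. Observing $s$ amounts to observing $XB$, and raising $s$ by $d$ multiplies $XB$ by $e^d$. Therefore, $W_d$ is distributed as
\[
\log[e^dXB+X(1-B)]-E\log X=\varepsilon+\log(e^dB+1-B)
\]
The last term is independent of $\varepsilon$. Thus
\[
P(d)=E\Lambda\big(u^*-d+\log(e^dB+1-B)\big)\geq\Lambda(u^*)
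\]
for all $d$.
\end{proof}

Part (ii) describes a model in logarithms, where $x$ is a total and $y$ is a random share of it. The DM believes that a deviation adds independent noise to his outcome, and this can never help him. With $\alpha_2=1$, both densities are log-concave, and $\tau$ takes every positive value as $\alpha_1$ varies. Thus, no single value of $\tau$ could replace the sequence in Proposition \ref{converse}(i).

\subsection{Forecasting without Control}

Suppose now that $a$ is the average forecast of $x$ in a large population, as in the inflation example of Spiegler (2022). Each forecaster has a quadratic loss and takes $a$ as given. A \textit{forecast equilibrium} is a strategy whose actions satisfy $a=E_G(x\mid\theta,a)$, that is,
\begin{equation}
(1+\gamma)a=\theta+Em(\tilde y-\theta+ka)\label{forecast}
\end{equation}
With normal noise, this coincides with personal equilibrium under quadratic loss. In general, it leaves out the DM's attempt to manipulate risk.

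\begin{proposition}\label{logconcave}
(i) When $\lambda=1$, the strategy $\theta/(1+\gamma)$ is a forecast equilibrium for any noise.

\noindent(ii) Suppose $\varepsilon$ and $\eta$ have log-concave densities. For all $\gamma,\lambda$ and every state distribution, there is a unique forecast equilibrium. It is pure, and for any $\theta_1\neq\theta_2$,
\[
\frac{a(\theta_1)-a(\theta_2)}{\theta_1-\theta_2}=\frac{1}{1+\gamma+\frac{b}{1-b}(1-\lambda)}
\]
for some $b\in(0,1)$ between the infimum and the supremum of the slopes of $m$.
\end{proposition}

\begin{proof}
$(i)$ Under this strategy $u=w=0$, and (\ref{forecast}) reduces to $Em(\tilde s)=0$.\medskip

\noindent$(ii)$ Efron (1965) showed that for independent log-concave variables, the expectation of each conditional on their sum is non-decreasing. Thus $m(s)$ and $n(s)=s-m(s)$ are non-decreasing. Neither is constant, since both are correlated with $s$. As $\tilde y$ has a positive density, every slope of $z\mapsto Em(\tilde y+z)$ lies in $(0,1)$, and is an average of slopes of $m$.

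If $\lambda=1$, then (\ref{forecast}) reads $En(\tilde y-w)=E\tilde y$. This has at most one solution $w$, which is common to all states. Hence $\tilde y-w=\tilde s$, and (\ref{forecast}) gives $a=\theta/(1+\gamma)$.

Let $\lambda<1$, so that $k<1+\gamma$. Given the distribution of $\tilde y$, equation (\ref{forecast}) has a unique solution $a$ for each $\theta$. Call it the response. Taking differences across two states gives $(1+\gamma)\Delta a=\Delta\theta+b(k\Delta a-\Delta\theta)$, which is the stated slope. The responses to $\tilde y_1$ and $\tilde y_2$ differ by at most $E|\tilde y_1-\tilde y_2|/(1-\lambda)$. In particular, any two equilibria differ by a bounded function.

Equilibria are the fixed points of the operator
\[
\Gamma a(\theta)=\frac{\theta+Em\big(\tilde s+\tilde\theta-\theta+k[a(\theta)-a(\tilde\theta)]\big)}{1+\gamma}
\]
Adding a constant to $a$ does not change $\Gamma a$. If $\phi=a_1-a_2$ is bounded, then because the slopes of $m$ lie in $[0,1]$,
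\[
-k\big(E\phi(\tilde\theta)-\inf\phi\big)\leq(1+\gamma)(\Gamma a_1-\Gamma a_2)\leq k\big(\sup\phi-E\phi(\tilde\theta)\big)
\]
Thus $\Gamma$ contracts the distance $\sup\phi-\inf\phi$ by the factor $k/(1+\gamma)<1$. Two equilibria must therefore differ by a constant, and applying $\Gamma$ shows that they coincide.

For existence, let $\hat a$ be the response to the zero strategy. Then $\Gamma\hat a-\hat a$ is bounded, so $\Gamma$ preserves the set of measurable functions at a bounded distance from $\hat a$. Modulo constants, this set is complete. The contraction mapping theorem yields a function $a$ for which $\Gamma a-a$ is constant, and then $\Gamma a$ is a fixed point.
\end{proof}

With normal noise, $b/(1-b)=\tau$ and we recover the slope in (\ref{old}). For other log-concave noise, the same formula holds with a local signal-to-noise ratio in place of $\tau$. In particular, forecasts always move in the right direction, and they strictly underreact whenever $\lambda<1$.

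\section{Conclusion}

The protection that the decision context affords against reverse causality has two ingredients. First, when $\lambda=1$, rational behavior makes the DM's exogeneity assumption true in the data. This requires no distributional assumption, and it suffices for forecasters. Second, the DM must see no advantage in deviating. Normal noise guarantees this for all convex losses and all variances, and no other noise does. When this ingredient is missing, influence over the data can be far more costly than the lack of it.

I have not obtained a complete list of the noise distributions that protect the DM at a single pair of variances. Condition (\ref{score}) is necessary for protection under all convex losses, and Proposition \ref{single}(ii) shows that it has non-normal solutions. I do not know whether it is sufficient when the noise is log-concave.

\end{document}
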